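\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\claim}[2]{\par\smallskip\noindent{\bf Claim #1:} {\it #2}\par\smallskip}

\begin{document}
\pagestyle{plain}

\title{On the groups containing DRAD difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A difference set $D$ in a group $G$ is a DRAD difference set if $G$ is
the disjoint union of $D$, $D^{(-1)}$ and a non-trivial proper normal
subgroup $H$. We determine all abelian groups that contain one. We also
prove that an odd integer is the odd part of $|H|$ for some DRAD
difference set if and only if it is a square. In particular, these
difference sets exist in groups that are not $2$-groups, which answers a
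question of Hoagland, Humphries and Poulsen.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-subset $D$ of a group $G$ of order $v$ is a
$(v,k,\lambda)$-difference set if the quotients $d_1d_2^{-1}$ with
$d_1,d_2\in D$ cover each non-identity element $\lambda$ times; see
\cite{BJL} for the general theory. We call $D$ a {\it DRAD difference
set} if there is a normal subgroup $H$ with $1<H<G$ such that $H$, $D$
and $D^{(-1)}$ partition $G$. With $h=|H|$, the parameters are then
$$v=h^2,\qquad k=\frac{h(h-1)}{2},\qquad \lambda=\frac{h(h-2)}{4}.$$
The Cayley digraph of $D$ is a doubly regular asymmetric digraph in the
sense of Ito \cite{It}, and $D$ also yields a non-symmetric association
scheme with three classes \cite{DP,HHP}.

Davis and Polhill \cite{DP} found DRAD difference sets in $(\Z/4\Z)^r$
and $(\Z/2^r\Z)^2$ and gave a product construction. Webster \cite{We}
obtained necessary conditions in abelian $2$-groups. Hoagland, Humphries
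and Poulsen \cite{HHP} constructed examples in non-abelian $2$-groups,
and asked whether any exist in groups that are not $2$-groups
\cite[\S13, Question 1]{HHP}. Humphries and Nicholson \cite{HN} excluded
the orders $4p^2$ with $p$ an odd prime. They also record that abelian
examples lie in $2$-groups, and that no example of any kind was known
outside $2$-groups. We determine both the abelian groups that occur and
the odd parts of $h$ that occur.

\begin{thm}\label{abelian}
A non-trivial finite abelian group $G$ contains a DRAD difference set if
and only if
$$G\cong\Z/2^{s_1}\Z\times\cdots\times\Z/2^{s_r}\Z,\qquad
s_1\geqslant\cdots\geqslant s_r\geqslant2,$$
where $s_1+\cdots+s_r$ is even, and either $s_1=2$, or $r\geqslant2$ and
$s_1=s_2$.
\end{thm}

\begin{thm}\label{odd}
Let $w$ be an odd positive integer. If a group of order $(2^tw)^2$
contains a DRAD difference set, then $w$ is a square. Conversely, if $w$
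is a square, then for every sufficiently large $t$ some solvable group
of order $(2^tw)^2$ contains a DRAD difference set.
\end{thm}

Our starting point is the method by which Arasu, Chen and Pott
\cite{ACP} characterized the abelian groups containing certain McFarland
difference sets. They cut the difference set into building sets in the
sense of Davis and Jedwab \cite{DJ}. They then carry the divisibility of
character sums down to subgroups of index $2$, where it forces a rigid
structure. For Theorem~\ref{abelian} this descent gives the obstruction,
and building sets let us reverse it to get the construction. The
obstruction is of a kind that goes back to Johnsen \cite{Jo}; in view of
\cite{HHP,HN,We}, we claim novelty in Theorem~\ref{abelian} only for the
construction and the resulting classification.

For Theorem~\ref{odd} we index the building blocks by the characters of
a central subgroup, following McFarland \cite{Mc} and Dillon \cite{Di}.
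The blocks are sums of anticommuting elements, a device from the theory
of orthogonal designs and signed groups \cite{GS,Cr}.

Section 2 translates the problem into the group algebra and sets up the
two kinds of building sets that we use. Section 3 treats character sums
in abelian $2$-groups. Section 4 introduces the groups for
Theorem~\ref{odd} and their building blocks. The two theorems are proved
in Sections 5 and 6.

\section{Preliminaries}

\subsection{Group algebras and characters}
We identify a subset of $G$ with the sum of its elements in $\Z[G]$. For
$X=\sum a_gg$ we put $X^{(-1)}=\sum a_gg^{-1}$, and we call $X$ {\it
skew} if $X^{(-1)}=-X$. If $G$ is abelian, $\widehat G$ denotes its
character group. We write $\mu_n$ for the group of complex $n$-th roots
of unity.

\begin{lem}\label{skew}
Let $1<H<G$ be a normal subgroup of order $h$. Suppose that $H$, $D$ and
$D^{(-1)}$ partition $G$, and put $S=D-D^{(-1)}$. Then $D$ is a
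difference set if and only if $|G|=h^2$ and
\begin{equation}\label{SS}
SS^{(-1)}=h^2-hH.
\end{equation}
For abelian $G$, \eqref{SS} holds if and only if $|\chi(H+S)|=h$ for all
$\chi\in\widehat G$.
\end{lem}

\begin{proof}
Let $v=|G|=hu$. Since $2D=G-H+S$, $SG=0$ and $H$ is central in $\Z[G]$,
$$4DD^{(-1)}=(v-2h)G+hH+SS^{(-1)}.$$
So \eqref{SS} implies that $D$ is a difference set. Conversely, let $D$
be a difference set. Then $k=(v-h)/2$ and
$$4(k-\lambda)=\frac{4k(v-k)}{v-1}=\frac{v^2-h^2}{v-1}.$$
Hence $h^2\equiv1\equiv hu\pmod{v-1}$, which forces $h=u$. Now
$4(k-\lambda)=h^2$, so $SS^{(-1)}=h^2-hH+cG$ for some $c$, and summing
coefficients gives $c=0$. The last assertion holds because
$\chi(H)\in\{0,h\}$ and $\chi(S)$ is purely imaginary.
\end{proof}

Thus we are looking for skew elements $S$ that satisfy \eqref{SS} and
have coefficients $0$ on $H$ and $\pm1$ elsewhere.

\subsection{Building sets in abelian groups}

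\begin{lem}\label{lift}
Let $G$ be abelian of order $h^2$, and let $N\leqslant K\leqslant G$
with $|G:K|=|N|$. Let $B_1,\dots,B_j$ be skew elements with coefficients
$0,\pm1$ whose supports partition $G\setminus K$. Suppose that
\begin{itemize}
\item[(i)] if $\chi$ is principal on $N$, then $\chi(B_i)=0$ for all $i$;
\item[(ii)] otherwise exactly one $\chi(B_i)$ is non-zero, and it has
absolute value $h$.
\end{itemize}
If $K/N$ contains a DRAD difference set, then so does $G$.
\end{lem}

\begin{proof}
Pull back the element $H+S$ of Lemma~\ref{skew} from $K/N$ to $K$. We get
$H_0+S_0$, where $S_0$ is skew and $H_0$ is a subgroup of order
$|N|\sqrt{|K/N|}=h$. Its character sums have absolute value $h$ if $\chi$
is principal on $N$, and vanish otherwise. So Lemma~\ref{skew} applies to
$H_0$ and $S_0+\sum B_i$.
\end{proof}

\subsection{Building sets over a central subgroup}
Let $E$ be a central elementary abelian $2$-subgroup of $G$, and let $w$
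be odd. We call the cosets of $E$ {\it cells}. For $\psi\in\widehat E$,
let $e_\psi=|E|^{-1}\sum_{e\in E}\psi(e)e$, and write $X\equiv_\psi Y$
if $Xe_\psi=Ye_\psi$. A {\it $\psi$-block} is a signed sum $B$ of $w^2$
elements from distinct cells such that
$$B^{(-1)}\equiv_\psi-B,\qquad BB^{(-1)}\equiv_\psi w^2.$$

\begin{lem}\label{assemble}
Suppose that $|G|=w^2|E|^2$, and let $A$ be a normal subgroup of order
$w>1$, which we also view inside $G/E$. Let $W\in\Z[G/E]$ be skew, with
coefficients $0,\pm1$ and $WW^{(-1)}=w^2-wA$. For each $\psi\ne1$ let
$B_\psi$ be a $\psi$-block. If $A$, the support of $W$ and the sets of
cells of the $B_\psi$ partition $G/E$, then $G$ contains a DRAD
difference set with $H=AE$.
\end{lem}

\begin{proof}
Lift $W$ to $B_1\in\Z[G]$ and put $S=|E|\sum_\psi B_\psi e_\psi$. This
element is skew, with coefficients $0$ on $H$ and $\pm1$ elsewhere. The
$e_\psi$ are central orthogonal idempotents with sum $1$. Hence
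$SS^{(-1)}=|E|^2(w^2-wAe_1)=h^2-hH$, where $h=w|E|$.
\end{proof}

\section{Skew elements in abelian $2$-groups with prescribed character sums}

We begin with the descent to a subgroup of index $2$. As in
\cite[Lemma 3.1]{ACP}, we add the values of the two extensions of a
character. Here the two values are equal, so no factor $2$ is lost.

\begin{lem}\label{descent}
Let $G=\gen g\times C$ have order $h^2$, where $g$ has order
$2^s\geqslant8$ and $C$ is an abelian $2$-group of exponent less than
$2^s$. Let $F\in\Z[G]$ have all coefficients $\pm1$, and suppose that
$\chi(F)\in h\mu_4$ for all $\chi\in\widehat G$. Then $1$ and
$x=g^{2^{s-1}}$ have opposite coefficients in $F$.
\end{lem}

\begin{proof}
Let $K=\gen{g^2}\times C$, and let $F_K$ be the part of $F$ supported on
$K$. If $\chi(x)=-1$, the other character of $G$ agreeing with $\chi$ on
$K$ is $\chi'=\chi^{1+2^{s-1}}$. The Galois automorphism that raises
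$2^s$-th roots of unity to the power $1+2^{s-1}$ fixes $\mu_4$. Thus
$\chi'(F)=\chi(F)$, and
$$\chi(F_K)=\tfrac12\bigl(\chi(F)+\chi'(F)\bigr)=\chi(F).$$
The $|K|/2$ characters of $K$ with $\chi(x)=-1$ therefore contribute
$h^2|K|/2=|K|^2$ to the sum
$\sum_{\chi\in\widehat K}|\chi(F_K)|^2=|K|^2$. So $\chi(F_K)=0$ whenever
$\chi(x)=1$, which means that $(1+x)F_K=0$.
\end{proof}

The construction uses the perfect sequences of Frank \cite{Fr} and
Milewski \cite{Mi} in the following form.

\begin{lem}\label{perfect}
Let $M$ be an abelian group of square order and of exponent dividing
$2^r$, where $r\geqslant2$. There is a map $\varphi:M\to\mu_{2^r}$ such
that $\sum_{b\in M}\varphi(b)\chi(b)\in\sqrt{|M|}\,\mu_{2^r}$ for all
$\chi\in\widehat M$.
\end{lem}

\begin{proof}
Consider a cyclic factor $\Z/2^k\Z$. Let $j=\lfloor k/2\rfloor$ and
$j'=k-j$, and let $\xi$ be a primitive $2^{j'}$-th root of unity. For
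$0\leqslant y_0<2^j$ and $0\leqslant y_1<2^{j'}$, put
$$\varphi(y_0+2^jy_1)=\xi^{y_0y_1}\,i^{(j'-j)y_1^2},\qquad i=\sqrt{-1}.$$
Multiply by a character and sum over $y_1$, using
$i^{y^2}=\frac{1+i}2+\frac{1-i}2(-1)^y$ when $k$ is odd. The result is
non-zero for exactly one $y_0$, and then it has absolute value
$2^{k/2}$.

Now take the product of these maps over the cyclic factors of $M$. Each
sum in the statement lies in $\Z[\mu_{2^r}]$ and has absolute value
$\sqrt{|M|}$. Only one prime ideal of this ring lies over $2$, so the sum
is divisible by $\sqrt{|M|}$. By Kronecker's theorem the quotient is a
root of unity.
\end{proof}

For an abelian group $G$ of exponent $2^s$, let $\pi(g)=g^{2^{s-1}}$ and
$X=\pi(G)$. The next lemma puts a building block on a single fibre of
$\pi$.

\begin{lem}\label{block}
Let $G$ be abelian of order $h^2$ and exponent $2^s\geqslant8$. Let
$1\ne x\in X$ and $1\ne\psi\in\widehat X$ with $\psi(x)=1$. There is a
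skew element $B$, with coefficients $\pm1$ on $\pi^{-1}(x)$ and $0$
elsewhere, such that $|\chi(B)|=h$ if $\chi|_X=\psi$, and $\chi(B)=0$
otherwise.
\end{lem}

\begin{proof}
Choose a basis $x_1=x,x_2,\dots,x_a$ of $X$ with $\psi(x_2)=-1$ and
$\psi(x_j)=1$ for $j\ne2$. Elements $g_j$ with $\pi(g_j)=x_j$ generate a
direct factor $(\Z/2^s\Z)^a$ of $G$. We can therefore write
$G=\gen{g_1}\times\gen{g_2}\times C$ with
$\pi(C)=Y=\gen{x_3,\dots,x_a}$.

Put $r=s-1$, $C_0=C\cap\ker\pi$ and $M=C_0/Y$. Then $|M|=|C|/|Y|^2$ is a
square, and the exponent of $M$ divides $2^r$. Take $\varphi$ from
Lemma~\ref{perfect} and regard it as a function on $C_0$. Let $\zeta$
generate $\mu_{2^r}$, and choose $\varepsilon:\mu_{2^r}\to\{\pm1\}$ with
$\varepsilon(-\xi)=-\varepsilon(\xi)$. For odd $t$, let
$\theta(t)=\pm1$ be congruent to $t$ modulo $4$.

Each element of $\pi^{-1}(x)$ is uniquely of the form
$(g_1g_2^{2v}c)^t$, with $t$ odd modulo $2^s$, $v$ modulo $2^r$ and
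$c\in C_0$. Define
$$B=\sum_{t,v,c}\theta(t)\,\varepsilon\bigl(\zeta^v\varphi(c)\bigr)\,
(g_1g_2^{2v}c)^t.$$
This element is skew because $\theta(-t)=-\theta(t)$. Also $x_2B=-B$, and
$yB=B$ for $y\in Y$. So $\chi(B)=0$ unless $\chi(x_2)=-1$ and $\chi$ is
principal on $Y$.

In the remaining case $\chi(g_2^2)=\zeta^d$ with $d$ odd. Substitute
$\xi=\zeta^v\varphi(c)$ and apply a Galois conjugate of
Lemma~\ref{perfect}. This gives
$$\sum_{v,c}\varepsilon\bigl(\zeta^v\varphi(c)\bigr)\chi(g_2^{2v}c)
=\sum_{c}\varphi(c)^{-d}\chi(c)\sum_\xi\varepsilon(\xi)\xi^d
=\sqrt{|C|}\,\rho\sum_\xi\varepsilon(\xi)\xi^d$$
for some $\rho\in\mu_{2^r}$. The terms of $\chi(B)$ with other values of
$t$ are obtained by Galois conjugation, so
$$\chi(B)=\sqrt{|C|}\sum_\xi\varepsilon(\xi)\sum_t\theta(t)\,\omega_\xi^t,
\qquad \omega_\xi=\chi(g_1)\rho\,\xi^d.$$
The inner sum is $\pm2^{s-1}i$ if $\omega_\xi=\pm i$, and $0$ otherwise.
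If $\chi(x_1)=-1$, every $\omega_\xi$ has order $2^s\geqslant8$, and
$\chi(B)=0$. If $\chi(x_1)=1$, then $\omega_\xi=\pm i$ for exactly two
values of $\xi$. These are negatives of each other, so their
contributions agree. Hence $|\chi(B)|=2^s\sqrt{|C|}=h$.
\end{proof}

\section{Building blocks in a family of solvable groups}

In this section $w=m^2$, where $m=p_1\cdots p_r>1$ is a product of odd
primes, not necessarily distinct. The integer $n$ is large in terms of
$m$. A quantity is called {\it bounded} if it has a bound depending only
on $m$.

\subsection{The groups}
Let $A_j$ and $A_j'$ be copies of $\F_{p_j}^2$, and put
$$A=A_1\times\cdots\times A_r,\qquad
Q=A\times A_1'\times\cdots\times A_r'.$$
Then $|A|=w$ and $|Q|=w^2$. Let
$$\Delta=\gen{\tau,\sigma\mid\tau^8=1,\ \sigma^2=\tau^4,\
\sigma\tau\sigma^{-1}=\tau^{-1}}$$
be the quaternion group of order $16$, and let $z=\tau^4$ be its only
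involution. It acts on each $A_j$ and $A_j'$ by
$\tau(a,b)=(-b,a)$ and $\sigma(a,b)=(a,-b)$. Put $U=Q\rtimes\Delta$ and
$\overline U=U/\gen z$. Bars denote images in $\overline U$.

By a {\it class} we mean a set $\{\bar g,\bar g^{-1}\}$ in $\overline U$.
We call it {\it large} if it has two elements.

\begin{lem}\label{U}
\begin{itemize}
\item[(1)] If $\bar u$ is an involution, then $u^2=z$.
\item[(2)] For each $g\in U$ there is a $u\in U$ with $u^2=z$ and
$ugu^{-1}=g^{-1}$.
\item[(3)] One can assign to each large class $\{\bar g,\bar g^{-1}\}$ an
involution $\bar u$ with $\bar u\bar g\bar u=\bar g^{\pm1}$, using no
involution more than six times.
\end{itemize}
\end{lem}

\begin{proof}
(1) We have $u^2\in\gen z$. The image of $u$ in $\Delta$ lies outside
$\gen z$, so its square is not $1$.

(2) Write $g=q\delta$ with $q\in Q$ and $\delta\in\Delta$. Note that
$\tau^2$ inverts $Q$. If $\delta\in\gen z$, take $u=\tau^2$. If
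$\delta\in\gen\tau\setminus\gen z$, then $\delta$ fixes only the identity
of $Q$. So $g$ is conjugate to $\delta$, which is inverted by $\sigma$. If
$\delta\notin\gen\tau$, then $g$ is conjugate to $q'\delta$ for some
$q'\in Q$ commuting with $\delta$. Here $\tau^2$ inverts both $q'$ and
$\delta$.

(3) Pick a representative $\bar g=q\bar\delta$ of each large class. Then
$\bar\delta\ne\bar\tau^2$. If $\bar\delta=\bar\tau^{\pm1}$, assign
$\bar g^2$. Such a class is determined by $\bar g^2$, because an
involution of $Q\rtimes\gen{\bar\tau}$ has a cyclic centralizer of order
$4$ in that group. For the other five values of $\bar\delta$, assign
$\bar u=q\bar\tau^2$. Then $\bar u\bar g=\bar\tau^2\bar\delta$ is an
involution, so $\bar u$ inverts $\bar g$.
\end{proof}

Let $V=\F_{2^n}$ with absolute trace $\Tr$, and fix
$\omega_1,\omega_2,\omega_3\in V$ linearly independent over $\F_2$. Let
$E=V\times\F_2^3$, and define a bilinear map $V\times V\to E$ by
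$$\beta(x,y)=\bigl(x^2y,\ \Tr(\omega_1x^4y),\ \Tr(\omega_2x^4y),\
\Tr(\omega_3x^4y)\bigr).$$
Let $T$ be the set $V\times E$ with multiplication
$(x,e)(y,f)=(x+y,e+f+\beta(x,y))$, and put $t_x=(x,0)$. Then $E$ is
central in $T$, and
$$t_0=1,\qquad t_x^2=\beta(x,x),\qquad [t_x,t_y]=\beta(x,y)+\beta(y,x).$$
Let $G$ be the central product of $U$ and $T$ in which $z$ is identified
with $(0,1,0,0)\in E$. This group is solvable, $A$ is normal in it, and
$$G/E\cong\overline U\times V,\qquad |E|=2^{n+3},\qquad |G|=w^2|E|^2.$$
We write cells as pairs $(\bar g,x)$.

Call a tuple $(x_1,\dots,x_k)$ in $V$ {\it free} if the elements $z$,
$t_{x_i}^2$ and $[t_{x_i},t_{x_j}]$ $(i<j)$ are independent in $E$. This
does not depend on the order of the entries, and $(x)$ is free for every
$x\ne0$.

\begin{lem}\label{T}
\begin{itemize}
\item[(1)] For $1\ne\psi\in\widehat E$, the radical of the alternating
form $\psi([t_x,t_y])$ on $V$ has at most $16$ elements.
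\item[(2)] If $(x_1,\dots,x_k)$ is free, where $k\geqslant0$, then
$(x_1,\dots,x_k,x)$ is free for all but at most $c_k$ vectors $x$. The
constant $c_k$ depends only on $k$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The form is $-1$ raised to the power
$\Tr\bigl(a(x^2y+xy^2)+b(x^4y+xy^4)\bigr)$, for some $(a,b)\ne(0,0)$ in
$V^2$. Its radical consists of roots of the non-zero polynomial
$b^4x^{16}+a^4x^8+a^2x^2+bx$.

(2) The $x_i$ are linearly independent, since
$t_{x+y}^2=t_x^2t_y^2[t_x,t_y]$ and $t_0^2=1$. So a dependence involving
$x$ says that $t_x^{2a}[t_x,t_y]$ lies in a fixed subgroup of order
$2^{1+k(k+1)/2}$. Here $a\in\{0,1\}$, the vector $y$ is in the span of
the $x_i$, and $(a,y)\ne(0,0)$. The first coordinate of this element is
$ax^3+yx^2+y^2x$, which takes each value at most three times.
\end{proof}

\subsection{The block for the principal character}

\begin{lem}\label{W}
There is a skew $W\in\Z[\overline U\times V]$ with coefficients $0,\pm1$
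and $WW^{(-1)}=w^2-wA$, whose support contains no cell $(\bar g,0)$.
\end{lem}

\begin{proof}
Write $V$ multiplicatively. Let $L$ be a subgroup of order $p=p_j$ in
$A_j$. Let $\ell$ be a linear form on $A_j$ with kernel $L$, and let
$\eta$ be the quadratic character of $\F_p$, with $\eta(0)=0$. Put
$$Y_{j,L}=\sum_{a\in A_j}\sum_{s\in\F_p}\eta\bigl(\ell(a)-s^2\bigr)\,
\bigl(a,(1,s)\bigr)\in\Z[A_j\times A_j'].$$
A character vanishes on $Y_{j,L}$ unless its restriction to $A_j$ has
kernel exactly $L$. In that case its value is $p$ times a product of two
quadratic Gauss sums, and so has absolute value $p^2$.

Choose elements $v_{j,L}$ and $v_{j,L}'$ of $V$, all of them together
independent. Put
$$Z_j=A_j+\sum_LY_{j,L}v_{j,L},\qquad
R_{j,L}=A_1\cdots A_{j-1}\,Y_{j,L}v_{j,L}'\,Z_{j+1}\cdots Z_r.$$
These elements of $\Z[Q\times V]$ have coefficients $0,\pm1$, and
$Z_jZ_j^{(-1)}=p_j^4$. Let $f_{j,L}\in\Q[A]$ be the idempotent belonging
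to the characters of $A$ that are principal on $A_1\cdots A_{j-1}$ and
have kernel $L$ on $A_j$. The $f_{j,L}$ are orthogonal and have sum
$1-A/w$. Moreover,
$$R_{j,L}=f_{j,L}R_{j,L},\qquad R_{j,L}R_{j,L}^{(-1)}=w^2f_{j,L}.$$

The element $\bar\tau$ acts as an involution on the subgroups $L$ of
$A_j$. It fixes none of them if $p_j\equiv3\pmod4$. Otherwise it fixes
two, and $\bar\sigma$ interchanges these. So the subgroups fall into
pairs $\{L,cL\}$ with $c\in\{\bar\tau,\bar\sigma\}$. For each $j$ and
each pair, put $P=cR_{j,L}$. Then
$$P=f_{j,cL}\,P\,f_{j,L},\qquad P^{(-1)}P=w^2f_{j,L},\qquad
PP^{(-1)}=w^2f_{j,cL}.$$
Let $W=\sum(P-P^{(-1)})$, summed over all $j$ and all pairs. By the
orthogonality of the idempotents,
$$WW^{(-1)}=\sum\bigl(PP^{(-1)}+P^{(-1)}P\bigr)=w^2-wA.$$

It remains to check the supports. The $V$-coordinate of each element in
$P$ or $P^{(-1)}$ involves $v'_{j,L}$ and no other $v'$. It is therefore
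non-trivial, and it separates different pairs. If $c=\bar\tau$, then $P$
and $P^{(-1)}$ lie over $\bar\tau$ and $\bar\tau^{-1}$ respectively. If
$c=\bar\sigma$, their elements have the form $\bar\sigma qv$, where the
$A_j'$-component of $q$ is $(1,s)$ for $P$ and $(-1,s)$ for $P^{(-1)}$.
In both cases the supports are disjoint.
\end{proof}

Comparing the coefficients of $1$ in the equation for $W$ shows that its
support has $w^2-w$ cells.

\subsection{Blocks for the other characters}
A {\it pattern} is a list $b_1,\dots,b_k$ in $\Z[U]$ of one of the four
types below. In each type $\bar u$ is an involution.
\begin{itemize}
\item[(I)] $j$ copies of $g-g^{-1}$, $j$ copies of $g+g^{-1}$ and
$w^2-4j$ copies of $u$. Here $\bar g^2\ne1$,
$\bar u\bar g\bar u=\bar g^{\pm1}$ and $1\leqslant j\leqslant(w^2-1)/4$.
\item[(II)] $j$ copies of $u$ and $w^2-j$ copies of $1$, where
$0\leqslant j\leqslant w^2$.
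\item[(III)] $b_1=g-g^{-1}$, $b_2=u(g+g^{-1})$ and $w^2-4$ copies of $u$.
Here $\bar g^2\ne1$ and $ugu^{-1}=g^{-1}$.
\item[(IV)] $b_1=g$ and $w^2-1$ copies of $u$. Here $\bar g$ is an
involution and $ugu^{-1}=g^{-1}$.
\end{itemize}
Every pattern involves $w^2$ group elements, counted with multiplicity,
and satisfies $\sum b_ib_i^{(-1)}=w^2$. By Lemma~\ref{U}(1), for every
$\psi\in\widehat E$ there are signs $\delta_i$ and $\delta_{ij}$ with
$$b_i^{(-1)}\equiv_\psi\delta_ib_i,\qquad
b_ib_j\equiv_\psi\delta_{ij}b_jb_i.$$
Each sign has the form $\pm\psi(z)^a$, where the choice of $\pm$ and the
exponent $a$ depend only on the pattern.

We {\it fill} a pattern by attaching a vector $x_i\in V$ to each $b_i$.
The filled pattern {\it covers} the cells that occur in
$\sum b_it_{x_i}$. We call $\psi$ {\it admissible} for it if
\begin{equation}\label{adm}
\psi(t_{x_i}^2)=-\delta_i,\qquad
\psi([t_{x_i},t_{x_j}])=-\delta_{ij}\qquad(1\leqslant i<j\leqslant k).
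\end{equation}
The first condition is imposed for every $i\leqslant k$, so there are
$k(k+1)/2$ conditions in all.

\begin{lem}\label{clifford}
If the $x_i$ are distinct and $\psi$ is admissible, then
$\sum b_it_{x_i}$ is a $\psi$-block. For types {\rm(III)} and {\rm(IV)},
if $\psi(z)=-1$ and $x_1=0$, then the conditions in \eqref{adm} that
involve $x_1$ hold automatically.
\end{lem}

\begin{proof}
The $t_{x_i}$ commute with $U$. So \eqref{adm} says that, after
multiplication by $e_\psi$, the terms $b_it_{x_i}$ are skew and
anticommute in pairs. Their sum $B$ is then skew in the same sense, and
$BB^{(-1)}\equiv_\psi\sum b_ib_i^{(-1)}=w^2$. For types (III) and (IV)
with $\psi(z)=-1$ we have $\delta_1=\delta_{1j}=-1$, which gives the
second assertion.
\end{proof}

\section{Proof of Theorem~\ref{abelian}}

Suppose first that $G$ contains a DRAD difference set. By
Lemma~\ref{skew}, $|G|=h^2$, and $\chi(S)$ is $0$ if $\chi$ is principal
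on $H$ and $\pm ih$ otherwise.

If an odd prime $p$ divided $h$, some character of $p$-power order would
be non-principal on $H$. Its field of values does not contain $i$, so
this is impossible. Hence $G$ is a $2$-group.

In the same way, every real character is principal on $H$, so $H$
consists of squares. Every involution lies in $H$, because
$D\cap D^{(-1)}=\emptyset$. Thus $G$ has no direct factor of order $2$.

Finally, $1$ and all involutions have coefficient $1$ in $H+S$. By
Lemma~\ref{descent}, a largest cyclic factor of order at least $8$ must
therefore be repeated. This proves necessity.

We prove sufficiency by induction on $|G|$. Write
$$G=\gen{g_1}\times\cdots\times\gen{g_a}\times C,$$
where the $g_j$ have order $2^s=\exp G$ and $C$ has smaller exponent.
Identify $X$ and $\widehat X$ with $\F_2^a$ by means of the basis
$x_j=\pi(g_j)$ and its dual basis.

Let $s=2$. Here the result is known \cite{DP,HHP}, and the argument is
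short. The bipartite graph that joins $1\ne x\in X$ to
$1\ne\psi\in\widehat X$ when $\psi(x)=-1$ is regular. It therefore has a
perfect matching $x\mapsto\psi_x$. Choose $g_x$ with $g_x^2=x$. Then
$H=X$ and $S=\sum_{x\ne1}\sum_{y\in X}\psi_x(y)g_xy$ satisfy
Lemma~\ref{skew}.

Now let $s\geqslant3$, so that $a\geqslant2$. We shall find subgroups
$X_0$ and $N$ of $X$, and a bijection $x\mapsto\psi_x$ from
$X\setminus X_0$ to the characters of $X$ that are non-principal on $N$,
with the following properties:
\begin{itemize}
\item[(a)] $|X:X_0|=|N|>1$, and $\psi_x(x)=1$ for all $x\notin X_0$;
\item[(b)] with $K=\pi^{-1}(X_0)$, the group $K/N$ satisfies the
conditions of the theorem.
\end{itemize}
Given these, Lemma~\ref{block} supplies a block for each pair
$(x,\psi_x)$. The blocks satisfy the hypotheses of Lemma~\ref{lift}, and
the induction hypothesis for $K/N$ finishes the proof.

\smallskip\noindent{\bf Case 1: $a\ne3$.} Take
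$X_0=\gen{x_2,\dots,x_a}$ and $N=\gen{x_2}$, and use the bijection
$$(1,e_2,\dots,e_a)\mapsto(e_2+\cdots+e_a,\,1,\,e_3,\dots,e_a).$$
Each vector is orthogonal to its image, so (a) holds. Also
$$K/N\cong(\Z/2^{s-1}\Z)^2\times(\Z/2^s\Z)^{a-2}\times C,$$
which gives (b) both for $a=2$ and for $a\geqslant4$.

\smallskip\noindent{\bf Case 2: $a=3$.} Here $s\geqslant4$, since
otherwise $C$ would be a power of $\Z/4\Z$ and $|G|$ would not be a
square. Take $X_0=\gen{x_3}$ and $N=\gen{x_2,x_3}$, and use
$$100\mapsto011,\quad010\mapsto101,\quad110\mapsto001,$$
$$101\mapsto010,\quad011\mapsto111,\quad111\mapsto110.$$
Again (a) holds, and (b) follows from
$$K/N\cong(\Z/2^{s-1}\Z)^2\times\Z/2^{s-2}\Z\times C.$$
This completes the proof.\qed

\section{Proof of Theorem~\ref{odd}}

\subsection{Necessity}
Let $h=2^tw$ with $w>1$, let $S$ be as in Lemma~\ref{skew}, and let $P$
be a Sylow $2$-subgroup of $G$. Consider the rational vector space that
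has the $w^2$ cosets $Pg$ as an orthonormal basis. Right multiplication
by $S$ is a skew-adjoint operator on it.

Since $H$ is normal, $|PH:P|=w$. So the cosets $Pg$ fall into $w$
families of size $w$, according to the coset of $PH$ containing them. Let
$M$ be the subspace annihilated by $H$. It consists of the vectors whose
coordinates sum to zero on each family. Thus $M$ is spanned by $w$
orthogonal root lattices of type $A_{w-1}$, and it has a Gram matrix
$\Gamma$ of determinant $w^w$.

The operator $S/h$ preserves $M$, and by \eqref{SS} its matrix $J$ on $M$
satisfies $J^2=-1$. Hence $\det J=1$. The rational matrix $\Gamma J$ is
skew-symmetric, so $w^w=\det(\Gamma J)$ is the square of its Pfaffian. As
$w$ is odd, $w$ is a square.

\subsection{Sufficiency}
The case $w=1$ follows from Theorem~\ref{abelian}. For a square $w>1$ we
use the group $G$ of Section 4, with $t=n+3$. By Lemmas~\ref{assemble},
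\ref{W} and \ref{clifford}, two things remain to be done. We must
partition the cells outside $A$ and the support of $W$ by filled
patterns. We must also give these patterns distinct admissible
non-principal characters. There are $w^2|E|$ cells in all, so there will
be exactly $|E|-1$ patterns. Implied constants below depend only on $m$,
and $n\to\infty$.

\claim{1}{A bounded number of disjoint blocks, belonging to distinct
non-principal characters and avoiding $A$ and the support of $W$, can be
chosen so that the following holds. Let $V_{\bar g}$ be the set of $x$
for which the cell $(\bar g,x)$ is not yet used. Then
$0\notin V_{\bar g}$, $V_{\bar g}=V_{\bar g^{-1}}$ and
$|V_{\bar g}|=2^n-O(1)$, and $|V_{\bar g}|$ is even if $\bar g^2\ne1$.}

For each class $\{\bar g,\bar g^{-1}\}$ outside $A$, Lemma~\ref{U}
provides a pattern of type (III) or (IV). Fill it with $x_1=0$ and a free
tuple of vectors not used before, which is possible by
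Lemma~\ref{T}(2). This covers all cells $(\bar g,0)$ with
$\bar g\notin A$.

Next, for each large class with $|V_{\bar g}|$ odd, fill one more pattern
of type (III) with a free tuple of unused vectors. Apart from $b_1$, such
a pattern involves only involutions of $\overline U$. So the parity of
the other large classes does not change.

For each of these patterns, freeness shows that a proportion of
$\widehat E$ bounded away from $0$ is admissible and has $\psi(z)=-1$. We
can therefore choose distinct characters, and Claim 1 follows.

\smallskip
Each entry of a pattern of type (I) or (II) belongs to one class of
$\overline U$.

\claim{2}{There is a list of patterns of types {\rm(I)} and {\rm(II)}
having exactly $|V_{\bar g}|$ entries in each class
$\{\bar g,\bar g^{-1}\}$.}

For a large class use patterns of type (I), with the involution assigned
in Lemma~\ref{U}(3). Choose the values of $j$ so that they add up to
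$|V_{\bar g}|/2$, and so that all but at most one equal $(w^2-1)/4$. These
patterns contain at most $2^{n+1}/(w^2-1)+O(1)$ copies of $u$. Since
$w^2-1\geqslant80$, any one involution $\bar u$ is used at most
$\frac{12}{80}2^n+O(1)$ times in total, which is less than
$|V_{\bar u}|$.

Make up the remainder for each involution with patterns of type (II), all
but at most one of which have $j=w^2$. These contain a bounded number of
entries $1$. The total number of cells is divisible by $w^2$, and so is
the number accounted for so far. Hence the number of entries $1$ still
needed is divisible by $w^2$, and patterns of type (II) with $j=0$ supply
them. This proves Claim 2.

\smallskip
Let $N=|E|-O(1)$ be the length of this list. It equals the number of
non-principal characters not used in Claim 1. A {\it filling} of the list
consists of a bijection, for each class, from the entries in that class
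to $V_{\bar g}$. Every filling covers each remaining cell exactly once.

For a filled pattern $F$ with $k$ entries, put $\rho_F=2^{-k(k+1)/2}$.
Define $X(F,\psi)$ to be $\rho_F^{-1}-1$ if $\psi$ is admissible for $F$,
and $-1$ otherwise. We call $F$ free if its tuple of vectors is free.

\claim{3}{There is a filling in which every pattern is free and,
uniformly for distinct non-principal $\psi,\psi'\in\widehat E$,}
\begin{equation}\label{quasi}
\sum_FX(F,\psi)=o(N),\qquad \sum_FX(F,\psi)X(F,\psi')=o(N).
\end{equation}

Choose the bijections independently and uniformly at random. The tuple
placed in a given pattern is then within total variation distance
$O(2^{-n})$ of a uniformly random element of $V^k$.

Let $\gamma$ run over the squares and commutators in \eqref{adm}. We have
$1+X(F,\psi)=\prod_\gamma(1\pm\psi(\gamma))$, with signs that do not
depend on the $x_i$. Expand this product. Both $X(F,\psi)$ and
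$X(F,\psi)X(F,\psi')$ become sums of a bounded number of terms
$\pm\prod_\gamma\psi_\gamma(\gamma)$, where
$\psi_\gamma\in\{1,\psi,\psi',\psi\psi'\}$ and not every $\psi_\gamma$ is
principal.

We show that each such term has mean $O(2^{-n/2})$ on $V^k$. Suppose that
$\psi_\gamma\ne1$ for some $\gamma=[t_{x_i},t_{x_j}]$. On fixing the
other vectors, we are left with the mean of
$f(x_i)f'(x_j)\psi_\gamma([t_{x_i},t_{x_j}])$ for some $\pm1$-valued
functions $f$ and $f'$. By the Cauchy--Schwarz inequality and
Lemma~\ref{T}(1), its absolute value is at most $(16/2^n)^{1/2}$. If no
such $\gamma$ exists, the term is a product of independent factors, one
of which is $\psi_\gamma(t_{x_i}^2)$ with $\psi_\gamma\ne1$. The square of
the mean of this factor is at most $16/2^n$, again by Lemma~\ref{T}(1).
So the sums in \eqref{quasi} have expectation $O(N^{1/2})$.

By Lemma~\ref{T}(2), the following quantities have expectation $O(1)$:
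\begin{itemize}
\item[(i)] the number of patterns that are not free;
\item[(ii)] for a fixed $x\ne0$, the number of entries for which
replacing the attached vector by $x$ gives a pattern that is not free.
\end{itemize}

We now use the bounded differences inequality for permutations, which is
a form of Azuma's inequality; see \cite{McD}. Let $Y$ be a function of
independent uniformly random bijections on $d$ points in total. If
exchanging two values of one bijection changes $Y$ by at most $c$, then
$$\Pr\bigl(|Y-\mathbb EY|\geqslant y\bigr)\leqslant
2\exp\bigl(-y^2/(2c^2d)\bigr).$$
There are $O(N^2)$ quantities in \eqref{quasi}, (i) and (ii), and each
has $c=O(1)$ and $d=O(N)$. Taking $y=N^{3/4}$, we find a filling for
which all of them are $O(N^{3/4})$.

It remains to repair the patterns that are not free. Let $F$ be one of
them, and go through its entries in order. Exchange the vector at the
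current entry with the vector at an entry of the same class in a free
pattern $F'$ that has not yet been altered. Do this so that $F'$ stays
free, and so that the new vectors of $F$ chosen so far form a free tuple.
The class has $2^n-O(1)$ entries. By (i), (ii) and Lemma~\ref{T}(2), only
$O(N^{3/4})$ of them are unsuitable, so the exchange is always possible.
The whole repair alters $O(N^{3/4})$ patterns, and so \eqref{quasi} still
holds. This proves Claim 3.

\claim{4}{For this filling, the $N$ patterns can be matched with the $N$
unused non-principal characters so that each pattern receives an
admissible character.}

Join a pattern to a character if the character is admissible for it.
Because $F$ is free, exactly $\rho_F|E|$ characters of $E$ are admissible
for $F$. Together with the first estimate in \eqref{quasi}, this shows
that every vertex of the graph has degree at least $\kappa N$, for some
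$\kappa>0$ depending only on $m$.

Suppose that Hall's condition fails. Then there are a set $I$ of patterns
and a set $\Psi$ of characters, with no edges between them, such that
$|I|+|\Psi|>N$. The degree bound gives $|I|>\kappa N$ and
$|\Psi|>\kappa N$. Since $X(F,\psi)=-1$ on $I\times\Psi$, the second
estimate in \eqref{quasi} yields
$$|I|\,|\Psi|^2\leqslant\sum_F\Bigl(\sum_{\psi\in\Psi}X(F,\psi)\Bigr)^2
\leqslant O(N|\Psi|)+o(N)|\Psi|^2.$$
Hence $|I|=o(N)$, which is a contradiction for large $n$.

\smallskip
Claims 1--4 and Lemma~\ref{clifford} provide a $\psi$-block for every
$\psi\ne1$. Together with $A$ and the support of $W$, these blocks
partition $G/E$. By Lemma~\ref{assemble}, $G$ contains a DRAD difference
set with $|H|=2^{n+3}w$.\qed

\medskip
The difference sets of Theorem~\ref{abelian} come from an explicit
recursion. Those of Theorem~\ref{odd} lie in explicit groups, but their
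blocks are selected by a random argument. We have not determined the
least admissible $t$ for any square $w>1$.

\end{document}
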